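\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\hgt}{\operatorname{ht}}

\title[A weighted upper bound for 1324-avoiding permutations]{A weighted upper
bound for 1324-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n\geq 1$, fewer than $12.25^n$ permutations of length
$n$ avoid the pattern 1324. The best previous upper bound on their growth rate
was $13.167248$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Definitions and Open Questions}
A permutation {\em avoids} a pattern $q$ if none of its subsequences is in the
same relative order as $q$. Write $S_n(1324)$ for the number of permutations of
length $n$ that avoid 1324. This sequence is supermultiplicative
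\cite{arratia}, so $L(1324)=\lim_{n\to\infty}\sqrt[n]{S_n(1324)}$ exists, and
$S_n(1324)\leq L(1324)^n$ for all $n$. The value of the limit is open.
Conway, Guttmann and Zinn-Justin \cite{conway} estimate it numerically as
$11.600\pm 0.003$.

Claesson, Jel\'{\i}nek and Steingr\'{\i}msson \cite{claesson} proved
$L(1324)\leq 16$ by coloring the entries red and blue. They also made a
conjecture on inversions that would give
$L(1324)\leq e^{\pi\sqrt{2/3}}\approx 13.002$. B\'ona refined their coloring to
get $7+4\sqrt3\approx 13.93$ in \cite{bona1} and $13.74$ in \cite{bona2}.
Bevan, Brignall, Elvey Price and Pantone \cite{bbep} introduced the staircase
decomposition and proved $10.271\leq L(1324)\leq 13.5$. The best bounds so far
are in two preprints from 2026: the lower bound $10.412263$ of Norton
\cite{norton}, and the upper bound $13.167248$ of Brignall \cite{brignall}.

Here we prove that
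\[S_n(1324)<(49/4)^n=12.25^n.\]
This is below the bound that the conjecture of \cite{claesson} would give,
though it does not prove that conjecture. Nor does it determine $L(1324)$.

The upper bounds of \cite{bbep} and \cite{brignall} merge the staircase into two
cells. We keep all its cells, view each as a plane forest, and construct a
weight on forests whose total decreases whenever a cell is added. This is the
usual way of bounding a nonnegative matrix by a positive test vector; the work
lies in finding the vector. The proof needs only a short list of numerical
inequalities, all of which can be checked on a calculator.

\subsection{Preliminaries}\label{prelim}
We identify the entries of a permutation with the points of its plot. We need
the following result \cite[Proposition 2.1 of the arXiv version]{bbep}.

\begin{theorem}\label{staircase}
The entries of any 1324-avoiding permutation can be partitioned into possibly
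empty cells $X_1,\ldots,X_t$ so that
\begin{enumerate}
\item $X_i$ avoids 213 if $i$ is odd, and avoids 132 if $i$ is even,
\item $X_i$ is above $X_{i+1}$ if $i$ is odd, and on its left if $i$ is even,
and
\item $X_i$ is above and on the left of $X_j$ if $j\geq i+2$.
\end{enumerate}
\end{theorem}

If $X_i$ is empty and $1<i<t$, then replacing $X_{i-1},X_i,X_{i+1}$ by their
union preserves these properties. So we may assume that no cell, except perhaps
$X_1$, is empty.

Our forests are rooted and plane, and a vertex is not its own descendant. A
forest $F$ has $|F|$ vertices, and its mirror image is $F^*$. If $F$ is not
empty, then $F'$ denotes $F$ without its leftmost tree, and $F''$ denotes the
forest obtained from that tree by deleting its root. {\em Preorder} lists the
root of the leftmost tree, then $F''$, then $F'$, recursively. {\em Postorder}
lists $F''$, then that root, then $F'$.

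In a 132-avoiding permutation, the entries above and on the right of a given
entry are increasing. Declaring them to be its ancestors, and ordering siblings
and roots from left to right, we get a forest $F$. The order of the entries by
position is the postorder of $F$, and their order by value is the postorder of
$F^*$. In a 213-avoiding permutation, we take the ancestors of an entry to be
the entries below it and on its left. Then the two orders are the preorders of
$F$ and $F^*$. In both cases $F$ determines the permutation. These
correspondences are standard; related trees and arch systems are used in
\cite{bevan} and \cite{bbep}. The leaves are the entries of types $A$ and $D$
in \cite{bona1}.

\section{Shuffling forests}\label{shuffling}
Let $R$ be a red forest and $B$ a blue one. Consider a shuffle of the postorder
of $R$ with the preorder of $B$. Call it {\em admissible} if it has no
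subsequence
\begin{equation}\label{forbidden}
r',\ b,\ r,\ b'
\end{equation}
in which $r'$ is a descendant of $r$ in $R$ and $b'$ is a descendant of $b$ in
$B$. Let $M(R,B)$ be the number of admissible shuffles. Reversing the shuffles
and exchanging the colors shows that $M(R,B)=M(B^*,R^*)$.

\begin{lemma}\label{criterion}
Let $x>0$ and $0<q<1$. Let $f\geq 1$ be a function on forests such that
$\sum_Bx^{|B|}f(B)$ is finite, and
\[\sum_B x^{|B|}M(R,B)f(B)\leq qf(R)\]
for all nonempty forests $R$. Then $S_n(1324)\leq x^{-n}$ for all $n$.
\end{lemma}

\begin{proof}
Decompose a 1324-avoiding permutation as in Section \ref{prelim}, and let $F_i$
be the mirror image of the forest of $X_i$. The permutation is determined by
the $F_i$ and by the way $X_i$ and $X_{i+1}$ interleave, in position for odd
$i$ and in value for even $i$. In each of these interleavings, a subsequence
\eqref{forbidden} would be a 1324-pattern. So there are at most
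$M(F_{i+1}^*,F_i^*)=M(F_i,F_{i+1})$ choices for odd $i$, and at most
$M(F_i,F_{i+1})$ choices for even $i$. Discarding $X_1$ if it is empty, we get
\[\sum_{n\geq1}S_n(1324)x^n\leq 2\sum_{t\geq1}\ \sum_{F_1,\ldots,F_t}
x^{|F_1|+\cdots+|F_t|}\prod_{i<t}M(F_i,F_{i+1}),\]
where the $F_i$ are nonempty. Insert the factor $f(F_t)\geq1$ and sum over
$F_t,F_{t-1},\ldots,F_2$ in turn. This bounds the right-hand side by
$2\sum_t q^{t-1}\sum_Bx^{|B|}f(B)$, which is finite. Hence $L(1324)\leq 1/x$.
\end{proof}

\section{Weighting the forests}\label{weighting}
From now on we use the following constants. The decimals are exact.
\begin{gather*}
x=4/49,\quad \alpha=1.514,\quad \beta=1.568,\quad \zeta=2.48,\quad
\gamma=0.876,\quad \delta=0.898,\\
u=0.43,\quad \eta=0.57,\quad \theta=0.377,\quad \lambda=0.04,\\
c_0=1.358,\quad c_1=1.327,\quad c_2=(1+\lambda)c_0=1.41232.
\end{gather*}

Mark the vertices of a forest $F$ independently at random, leaving each
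non-leaf unmarked with probability $\gamma$, and each leaf unmarked with
probability $\delta$. Then give each vertex a weight as follows.
\begin{enumerate}
\item A root has weight $\zeta$.
\item The rightmost child of a vertex has weight $\alpha$.
\item Any other vertex has weight $\beta$ if its siblings on the right and
their descendants are all unmarked, and weight $\zeta$ otherwise.
\end{enumerate}
Let $f(F)$ be the expected product of the weights. Clearly $f\geq1$.
Informally, the weight of a red vertex measures the freedom we have in
inserting blue vertices right after it. There is less freedom when its parent
comes soon.

We need two auxiliary functions. Define $g(F)$ as we defined $f(F)$, but
weighting the roots by rules (2) and (3), as if they had a common parent. If
$F$ is nonempty, with $i$ non-leaves and $\ell$ leaves, set
$e(F)=c_1^{i+1}c_2^{\ell-1}$. Let $g(\emptyset)=e(\emptyset)=1$.

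\begin{lemma}\label{weights}
If $F$ is nonempty, then $(1+\lambda)e(F)\leq g(F)\leq(\alpha/\zeta)f(F)$.
If moreover $F'$ is empty, then $g(F)=\alpha g(F'')$ and $e(F)=c_1e(F'')$.
Otherwise
\[g(F)\geq\zeta g(F'')\bigl(g(F')-\theta e(F')\bigr)
\quad\text{and}\quad e(F)=c_2e(F')e(F'').\]
\end{lemma}

\begin{proof}
In $g(F)$, exactly $i+1$ vertices have weight $\alpha$, and the other $\ell-1$
have weight at least $\beta$. Since $(1+\lambda)c_1<\alpha$ and $c_2<\beta$, the
first inequality follows. The second follows by comparing the weights of the
roots. The three equalities are immediate.

Let $g_0(F)=\alpha^{i+1}\beta^{\ell-1}\gamma^i\delta^\ell$ be the contribution
to $g(F)$ of the outcome with no marks. We have
\[\alpha\gamma<c_1,\qquad \beta\delta<c_2,\qquad
(\zeta-\beta)\alpha\delta<1.24<\theta\zeta c_1,\]
so $(\zeta-\beta)g_0\leq\theta\zeta e$ on nonempty forests. If $F'$ is nonempty,
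then rule (3), applied to the leftmost root, gives
$g(F)=g(F'')\bigl(\zeta g(F')-(\zeta-\beta)g_0(F')\bigr)$. This proves the
remaining inequality.
\end{proof}

Next we encode a blue forest $B$ by a word. Read its vertices in reverse
preorder. A vertex is {\em open} if it has not been read, but one of its
descendants has. The open vertices form a chain of ancestors. Write $D_k$ when
reading a leaf opens $k\geq 0$ new vertices. Write $C$ when a non-leaf is read;
this is always the deepest open vertex. The resulting word, the {\em code} of
$B$, determines $B$. The {\em height} $\hgt(w)$ of a word $w$ is the sum of the
heights of its letters, where $C$ has height $-1$ and $D_k$ has height $k$.

We let the letters act on bounded functions $\phi$ on $\{0,1,2,\ldots\}$ by
\begin{align*}
(C\phi)(m)&=\frac{x\alpha}{u}
\Bigl(\gamma\,\phi(\max(m-1,0))+(1-\gamma)\phi(0)\Bigr),\\
(D_k\phi)(m)&=xz_mu^k\Bigl(\delta\,\phi(m+k)+(1-\delta)\phi(0)\Bigr),
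\end{align*}
where $z_0=\zeta$, and $z_m=\beta$ for $m\geq1$. A word acts as the product of
its letters, in the order written. All these operators preserve inequalities.

\begin{lemma}\label{code}
If $w$ is the code of $B$, then $(w\phi)(0)=x^{|B|}f(B)\phi(0)$.
\end{lemma}

\begin{proof}
Decide whether a vertex is marked at the moment it is read. Let $m$ be the
number of open vertices having no marked descendant so far. These are the $m$
deepest open vertices. Reading a marked vertex resets $m$ to 0. An unmarked $C$
changes $m$ to $\max(m-1,0)$, and an unmarked $D_k$ changes it to $m+k$. At the
beginning and at the end, $m=0$.

Charge the weight $\alpha$ of a rightmost child to its parent, which is a
letter $C$. Charge the weight of any other vertex $v$ to the last leaf in
preorder of the subtree rooted at $v$. Each leaf is charged exactly once. Just
before this leaf is read, either $v$ is a root and nothing is open, or the
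deepest open vertex is the parent of $v$. In the latter case, the descendants
of the parent read so far are the siblings on the right of $v$ and their
descendants. In both cases $v$ has weight $z_m$. Finally, the powers of $u$
cancel because $\hgt(w)=0$.
\end{proof}

\begin{example}
The forest $B$ of the 213-avoiding permutation $1423$ has root 1, with children
4 and 2, and 3 is the child of 2. Its code is $D_2CD_0C$, and
$f(B)=\zeta\alpha^2(\zeta-(\zeta-\beta)\gamma\delta)$.
\end{example}

\section{Bounding one gap}\label{onegap}
In this section we bound the total weight of the blue words that can be read
between two consecutive red vertices.

Write $(v_0;v_1,v_2)$ for the function that equals $v_0$ at $m=0$ and
$v_1+v_2\eta^m$ at $m\geq1$. To prove an inequality between two such functions,
it suffices to check it in each of the three coordinates. Set
\[\psi=(1;\ 0.41,\ 0.59),\qquad \chi=(0.031;\ -0.021,\ -0.178),\]
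and let $\Lambda=C+\sum_{k\geq0}D_k$. Summing geometric series gives
\begin{multline*}
\Lambda\psi=\frac{x\alpha}{u}\left(1;\ 0.48316,\ \frac{0.51684}{\eta}\right)\\
+x\left(\frac{0.47018}{1-u}\,(\zeta;\beta,0)
+\frac{0.52982}{1-u\eta}\,(\zeta;0,\beta)\right).
\end{multline*}
Therefore
\begin{equation}\label{free}
\Lambda\psi\leq(0.5966;\ 0.2445,\ 0.3505)\leq(1-1/\zeta)\psi.
\end{equation}
As $0.41\leq\psi\leq1$, this also makes all the sums below convergent.

For $j\geq0$ and a bounded function $h\geq0$ on $\{0,1,2,\ldots\}$, define
\[G_jh=\sum_w h(j+\hgt(w))\,w\psi,\]
summing over all words $w$, including the empty one, whose prefixes all have
height at least $-j$. So $G_jh$ is a function of $m$. A {\em first passage} is a
word of height $-1$ whose proper prefixes have nonnegative height. Let $\Pi$ be
the sum of all first passages. Splitting a word when it first reaches height
$-1$, if it does, we get
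\begin{equation}\label{split}
G_jh=G_0[h(j+\cdot)]+\Pi G_{j-1}h\qquad (j\geq1).
\end{equation}
By \eqref{free}, we have $\zeta\psi\geq\psi+\Lambda(\zeta\psi)$. Iterating this
inequality along all words, and stopping each when it reaches height $-1$,
gives
\begin{equation}\label{passage}
G_01+\zeta\,\Pi\psi\leq\zeta\psi.
\end{equation}

We use the convention $0^0=1$, and set
\[h_0(j)=0^j,\qquad h_1(j)=1-\theta^j,\qquad h_2(j)=1-2\theta^j+0^j.\]
These functions are nonnegative, since $\theta<1/2$.

\begin{lemma}\label{basic}
We have $G_01\leq\alpha\psi+\chi\leq(1-\theta)\zeta\psi$, and
\[G_0h_0\leq1.32\,\psi,\qquad G_0h_1\leq0.187\,\psi,\qquad
G_0h_2\leq0.1327\,\psi.\]
\end{lemma}

\begin{proof}
We first bound $\Pi$. Let $s_0=0.378$, $s_1=0.29$ and $s_2=0.05$. Define
$(\overline\Pi\phi)(0)=s_0\phi(0)$, and
$(\overline\Pi\phi)(m)=s_1\phi(m-1)+s_2\phi(0)$ for $m\geq1$. Then
\[(\overline\Pi{}^n\phi)(m+n)=s_1^n\phi(m)
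+s_2\phi(0)\sum_{a=0}^{n-1}s_1^as_0^{n-1-a}.\]
Let $\tau=0.0838$ and $\tau'=0.0121$. We have
\[\frac{x\delta}{1-us_1}<\tau,\qquad
\frac{1}{1-us_0}\left(\frac{x\delta us_2}{1-us_1}+x(1-\delta)\right)<\tau',\]
the left-hand sides being $0.08374\ldots$ and $0.01209\ldots$. So on nonnegative
functions,
\begin{equation}\label{block}
\sum_{n\geq0}D_{i+n}\overline\Pi{}^n\leq E_i,\quad\text{where}\quad
(E_i\phi)(m)=z_mu^i\bigl(\tau\phi(m+i)+\tau'\phi(0)\bigr).
\end{equation}
Furthermore $C+E_0\overline\Pi\leq\overline\Pi$, because
\begin{align*}
x\alpha/u+\zeta(\tau+\tau')s_0&=0.3773\ldots<s_0,\\
\gamma x\alpha/u+\beta\tau s_1&=0.2898\ldots<s_1,\\
(1-\gamma)x\alpha/u+\beta\tau s_2+\beta\tau's_0&=0.0493\ldots<s_2.
\end{align*}
A first passage is either $C$, or some $D_k$ followed by $k+1$ first passages.
Induction on the maximum length of the words now shows that
$\Pi\leq\overline\Pi$.

Consider a nonempty word whose prefixes have nonnegative height, and let $i$ be
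the least height of a nonempty prefix. The shortest nonempty prefix of height
$i$ consists of a letter $D_{i+n}$ and $n$ first passages, for some $n\geq0$.
The rest of the word again has only prefixes of nonnegative height. By
\eqref{block}, for $h\geq0$ we get
\[G_0h\leq\sum_{t\geq0}\ \sum_{i_1,\ldots,i_t\geq0}
h(i_1+\cdots+i_t)\,E_{i_1}\cdots E_{i_t}\psi.\]
The right-hand side is linear in $h$. Call it $V_y$ when $h(j)=y^j$, where
$0\leq y\leq1$. Since $\zeta(\tau+\tau')/(1-u)<1$, the function $V_y$ is the
unique bounded solution of $V=\psi+\sum_iy^iE_iV$. Thus $V_y=(v_0;v_1,v_2)$,
where
\begin{gather*}
v_0=1+\zeta\tau\left(v_0+\frac{uy\,v_1}{1-uy}
+\frac{uy\eta\,v_2}{1-uy\eta}\right)+\frac{\zeta\tau'v_0}{1-uy},\\
v_1=0.41+\frac{\beta(\tau v_1+\tau'v_0)}{1-uy},\qquad
v_2=0.59+\frac{\beta\tau v_2}{1-uy\eta}.
\end{gather*}
The solutions, each coordinate correct to within $10^{-5}$, are
\begin{align*}
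V_1&\approx(1.54451;\ 0.59964,\ 0.71434),\\
V_\theta&\approx(1.36922;\ 0.52303,\ 0.68988),\\
V_0&\approx(1.31205;\ 0.50068,\ 0.67925).
\end{align*}
Comparing coordinates, we find $V_0\leq1.32\,\psi$, and
\begin{gather*}
V_1\leq(1.545;\ 0.59974,\ 0.71526)=\alpha\psi+\chi
\leq1.54504\,\psi=(1-\theta)\zeta\psi,\\
V_1-V_\theta\leq(0.176;\ 0.07665,\ 0.025)\leq0.187\,\psi,\\
V_1-2V_\theta+V_0\leq(0.119;\ 0.0544,\ 0.014)\leq0.1327\,\psi.
\end{gather*}
These are the claimed bounds.
\end{proof}

The functions we will have to handle are
\[h_{P,Q,U}(j)=P-Q\theta^j-U(\theta^j-0^j),\qquad 0\leq U\leq Q\leq P.\]

\begin{lemma}\label{gap}
Let $h=h_{P,Q,U}$ be as above, and let $Y=Q+\lambda U$. Then
\begin{enumerate}
\item[(a)] $G_0h\leq(\alpha P-c_1Y)\psi+(P-Q)\chi$, and
\item[(b)] $G_jh\leq h_{\zeta P,\ \theta\zeta P+c_0Y,\ c_0Y}(j)\,\psi$ for all
$j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h=(P-Q)+(Q-U)h_1+Uh_2$. Part (a) follows from Lemma \ref{basic}, since
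$\alpha-c_1=0.187$ and $\alpha-(1+\lambda)c_1=0.13392$. So does the case $j=0$
of (b), since $(1-\theta)\zeta-c_0=0.18704$ and $(1-\theta)\zeta-c_2=0.13272$.

Let $y_0=\theta\zeta P+c_0Y$, and $y_j=\theta^j(y_0+c_0Y)$ for $j\geq1$. Part (b)
says that $G_jh\leq(\zeta P-y_j)\psi$. Let $j\geq1$, and assume this for $j-1$;
in particular, $\zeta P-y_{j-1}\geq0$. Set $N=(Q+U)\theta^j$. Then $N\leq P$, and
$h(j+\cdot)=(P-N)+Nh_1$. By \eqref{split}, \eqref{passage} and Lemma
\ref{basic},
\begin{align*}
G_jh&\leq(P-N)G_01+N\bigl((1-\theta)\zeta-c_0\bigr)\psi
+(\zeta P-y_{j-1})\left(\psi-\frac{G_01}{\zeta}\right)\\
&=\bigl(\zeta P-y_{j-1}+N(1-\theta)\zeta-Nc_0\bigr)\psi
+\left(\frac{y_{j-1}}{\zeta}-N\right)G_01.
\end{align*}
As $c_0>\theta\zeta$, we have $y_0\geq\theta\zeta(Q+U)$, and so
$y_{j-1}\geq\theta^{j-1}y_0\geq\zeta N$. We may therefore replace $G_01$ by its
upper bound $(1-\theta)\zeta\psi$. This yields
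\[G_jh\leq(\zeta P-\theta y_{j-1}-c_0N)\psi.\]
Finally, $\theta y_{j-1}\geq\theta^jy_0$ and $N\geq\theta^jY$, so
$\theta y_{j-1}+c_0N\geq y_j$.
\end{proof}

\section{Combining the gaps}\label{combining}
We now fix the red forest, and read all its admissible shuffles from right to
left. We keep track of open blue vertices by a list of counters. Each counter
plays a role similar to that of the variable marking open arcs in \cite{bbep}.

A {\em state} is a tuple $(m;j_1,\ldots,j_s)$ of nonnegative integers. The $j_i$
are its {\em counters}. For a finite measure $\mu$ on the states with $s$
counters, $\mu(\cdot)$ denotes integration. The functions $\psi$ and $\chi$ are
always evaluated at $m$. We use three operations on measures.
\begin{enumerate}
\item {\em Append} a new last counter, equal to 0.
\item {\em Merge} the last two counters, replacing them by their sum.
\item {\em Read a gap}, replacing $\mu$ by the measure $\nu$ given by
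\[\nu\bigl(\phi(m)h(j_1,\ldots,j_s)\bigr)
=\mu\Bigl(\sum_w(w\phi)(m)\,h(j_1,\ldots,j_{s-1},j_s+\hgt(w))\Bigr),\]
where $w$ ranges over the words whose prefixes have height at least $-j_s$.
\end{enumerate}
To {\em process} the empty forest is to do nothing. To process a nonempty forest
$F$, we process $F'$, read a gap, append, process $F''$, and merge.

\begin{lemma}\label{reading}
Start from the unit mass at the state $(0;0)$, process $R$, and read a gap. The
resulting measure $\nu$ satisfies
\[\sum_Bx^{|B|}M(R,B)f(B)\leq\nu\bigl(\psi\,h_0(j_1)\bigr).\]
\end{lemma}

\begin{proof}
Reverse postorder lists $F'$, then the leftmost root of $F$, then $F''$. So
processing $R$ follows the red vertices of a shuffle from right to left. It
reads a gap before each red vertex $r$, and appends a counter for $r$ that is
merged as soon as all descendants of $r$ have been read.

An admissible shuffle of $R$ and $B$ cuts the code of $B$ into $|R|+1$ words,
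one for each gap, and these words determine both $B$ and the shuffle. Let us
check that they are allowed, that is, that the last counter never becomes
negative. As long as this has not happened, the last counter equals the number
of open blue vertices that were opened after it was appended. Suppose that a
blue non-leaf $b$ is about to be read. If there is only one counter, then it
counts $b$. Otherwise the last counter belongs to a red vertex $r$ that has an
unread descendant $r'$. If $b$ had been opened before $r$ was read, then a
descendant $b'$ of $b$ would complete a subsequence \eqref{forbidden}. So in
both cases the last counter is positive, and the letter $C$ is allowed.

At the end the only counter is 0. By Lemma \ref{code}, each shuffle therefore
contributes $x^{|B|}f(B)$ to the right-hand side. All other contributions are
nonnegative.
\end{proof}

The term containing $\chi$ in Lemma \ref{gap}(a) is positive at $m=0$. We show
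that it is harmless on average. Call $\mu$ {\em balanced} if $\mu(\chi h)\leq0$
for every bounded function $h\geq0$ of the counters that is nondecreasing in
each of them.

\begin{lemma}\label{balanced}
Each of the three operations takes balanced measures to balanced measures.
\end{lemma}

\begin{proof}
This is clear for appending and merging. For $m\geq1$,
\[\delta\chi(m)+(1-\delta)\chi(0)=-0.015696-0.159844\,\eta^m.\]
Hence $(D_k\chi)(m)<0$ unless $k=m=0$. Summing geometric series gives
$\sum_{k\geq0}(D_k\chi)(0)=-0.0066\ldots$. Therefore
$\sum_{i\geq k}D_i\chi\leq0$ for all $k\geq0$. The same summation gives
\begin{align*}
(\Lambda\chi)(0)&<0.0023<0.08\,\chi(0),\\
(\Lambda\chi)(1)&<-0.01<0.08\,\chi(1),\\
(\Lambda\chi)(m)&<-0.007-0.1\,\eta^m<0.08\,\chi(m)\qquad(m\geq2).
\end{align*}
Let $h$ be as in the definition of a balanced measure. We display only its last
argument $j$, and set $h(-1)=0$. Summation by parts shows that
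\begin{align*}
&h(j-1)\,C\chi+\sum_{k\geq0}h(j+k)\,D_k\chi\\
&\qquad=h(j-1)\Lambda\chi
+\sum_{k\geq0}\bigl(h(j+k)-h(j+k-1)\bigr)\sum_{i\geq k}D_i\chi\\
&\qquad\leq0.08\,h(j-1)\chi.
\end{align*}
The function $h(j-1)$ is again bounded, nonnegative and nondecreasing in every
counter. So reading a single allowed letter preserves balance. Reading a gap is
the sum of all iterates of this operation, so it preserves balance as well.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{main}
Let $\mu$ be balanced, and let $F$ be a nonempty forest. Obtain $\mu'$ from
$\mu$ by appending a counter $j$ and processing $F$. Let $P$ be a constant, and
let $Q$ and $U$ be nonincreasing functions of the counters of $\mu$, with
$0\leq U\leq Q\leq P$. Then
\[\mu'\bigl(\psi\,h_{P,Q,U}(j)\bigr)\leq
\mu\Bigl(\psi\bigl(Pg(F)-(Q+\lambda U)e(F)\bigr)\Bigr).\]
\end{lemma}

\begin{proof}
We use induction on $|F|$. Obtain $\nu$ from $\mu$ by appending $j$, processing
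$F'$ and reading a gap. By Lemma \ref{balanced}, $\nu$ is balanced. Set
\[P_1=Pg(F''),\qquad Y=(Q+\lambda U)e(F'').\]
We claim that there are nonincreasing functions $Q_1$ and $U_1$ of the counters
of $\mu$ such that $0\leq U_1\leq Q_1\leq P_1$ and $Q_1+\lambda U_1=Y$, and
\begin{equation}\label{inner}
\mu'\bigl(\psi\,h_{P,Q,U}(j)\bigr)\leq\nu\bigl(\psi\,h_{P_1,Q_1,U_1}(j)\bigr).
\end{equation}
If $F''$ is empty, then $\mu'=\nu$, and we take $Q_1=Q$ and $U_1=U$. Otherwise,
let $k$ be the counter appended for $F''$, which is then merged with $j$. Since
\[h_{P,Q,U}(j+k)\leq h_{P,\,Q\theta^j,\,U\theta^j}(k),\]
the induction hypothesis for $\nu$ and $F''$ gives \eqref{inner} with $Q_1=Y$ and
$U_1=0$. Here $Y\leq P_1$ by Lemma \ref{weights}. This proves the claim.

Suppose first that $F'$ is empty. Then the gap that produces $\nu$ starts at
$j=0$. By Lemma \ref{gap}(a), the right-hand side of \eqref{inner} is at most
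\[\mu\bigl(\psi(\alpha P_1-c_1Y)\bigr)+\mu\bigl(\chi(P_1-Q_1)\bigr).\]
The second term is at most 0, because $\mu$ is balanced. By Lemma
\ref{weights}, the first term is the required bound.

Now suppose that $F'$ is nonempty. Apply Lemma \ref{gap}(b) to the gap that
produces $\nu$. We have $c_0Y\leq c_2P_1\leq(1-\theta)\zeta P_1$, so the triple
$(\zeta P_1,\ \theta\zeta P_1+c_0Y,\ c_0Y)$ satisfies the conditions of the
present lemma. By the induction hypothesis for $\mu$ and $F'$, the right-hand
side of \eqref{inner} is at most
\[\mu\Bigl(\psi\bigl(\zeta P_1g(F')-(\theta\zeta P_1+c_2Y)e(F')\bigr)\Bigr).\]
Lemma \ref{weights} again completes the proof.
\end{proof}

\begin{theorem}\label{upperbound}
If $n\geq1$, then
\[S_n(1324)<\left(\frac{49}{4}\right)^n.\]
In particular, $L(1324)\leq12.25$.
\end{theorem}

\begin{proof}
By \eqref{passage}, we have $\Pi\psi\leq\psi$. So \eqref{split} and Lemma
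\ref{basic} give
\begin{equation}\label{last}
G_jh_0=\Pi^jG_0h_0\leq1.32\,\psi\qquad(j\geq0).
\end{equation}
Lemma \ref{reading} for the empty red forest now shows that
$\sum_Bx^{|B|}f(B)\leq1.32$.

Let $R$ be nonempty. Let $\mu$ be the measure on states with no counters that
has mass 1 at $m=0$ and mass $0.26$ at $m=1$. Then
\[\mu(\chi)=0.031-0.26\cdot0.12246<0,\qquad \mu(\psi)=1+0.26\cdot0.7463<1.2.\]
So $\mu$ is balanced. Append a counter and process $R$ to get $\mu'$. Lemma
\ref{main}, with $P=1$ and $Q=U=0$, gives $\mu'(\psi)\leq1.2\,g(R)$. The extra
mass at $m=1$ can only increase the right-hand side in Lemma \ref{reading}.
Hence, by \eqref{last} and Lemma \ref{weights},
\[\sum_Bx^{|B|}M(R,B)f(B)\leq1.32\,\mu'(\psi)
\leq1.32\cdot1.2\cdot\frac{\alpha}{\zeta}f(R)<0.97f(R).\]
Lemma \ref{criterion} yields $S_n(1324)\leq(49/4)^n$. The inequality is strict
because its right-hand side is not an integer.
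\end{proof}

\end{document}
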